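\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{mathptmx}
\usepackage[text={16cm,24cm}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\DeclareMathOperator{\Prob}{\mathbf{P}}
\DeclareMathOperator{\Out}{Out}
\newcommand{\Z}{\mathbb{Z}}

\title[A short proof that percolation games have no draws]{On a short proof that percolation games have no draws and that their probabilistic cellular automata are ergodic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Percolation games on $\Z^2$ with three permitted moves, trap probability $p$ and target probability $q$ are known to have no draws when $p+q>0$, and the associated probabilistic cellular automaton (PCA) with a size-$3$ neighbourhood is known to be ergodic. The existing proofs depend on long calculations. We give a short proof that replaces them with symmetry and Harris' inequality. The argument is the same for every neighbourhood size $n\geqslant 2$, so it also settles the case $n\geqslant 4$.
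\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview of the paper}\label{subsec:overview}
We study a $1$-dimensional \emph{probabilistic cellular automaton} (PCA) and the \emph{percolation games} that go with it. Both depend on an integer $n\geqslant 2$ and on a pair $(p,q)$ in
\[
\mathcal{S}=\{(p,q)\in[0,1]^2: 0<p+q\leqslant 1\}.
\]

The PCA $F_{p,q}$ acts on configurations $\eta\in\{0,1\}^{\Z}$ by updating all cells independently. If $\eta(j)=\dots=\eta(j+n-1)=0$, the cell $j$ becomes $0$ with probability $p$ and $1$ with probability $1-p$. Otherwise it becomes $1$ with probability $q$ and $0$ with probability $1-q$. A PCA is \emph{ergodic} if it has a unique stationary measure, to which it converges weakly from every initial law.

For the games, the sites of $\Z^2$ are independently labeled \emph{trap}, \emph{target} or \emph{open}, with probabilities $p$, $q$ and $1-p-q$. Two players, who see all the labels, alternately move a token from its position $z$ to a site of $\Out(z)$, where
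\begin{enumerate}
\item $\Out(z)=z+\{(0,2),(1,1),(2,0)\}$ in version V1 (here $n=3$),
\item $\Out(z)=z+\{(0,1),(1,1),\dots,(n-1,1)\}$ in version V2,
\item $\Out(z)=z+\{(1,0),(0,1),(-1,2)\}$ in version V3 (here $n=3$).
\end{enumerate}
Moving onto a trap loses, and moving onto a target wins. The game is a \emph{draw} if neither player can force a win.

\begin{theorem}\label{thm:draw}
For every $n\geqslant2$ and $(p,q)\in\mathcal{S}$, each of these games is a draw with probability $0$.
\end{theorem}

\begin{theorem}\label{thm:ergodic}
For every $n\geqslant2$ and $(p,q)\in\mathcal{S}$, the PCA $F_{p,q}$ is ergodic.
\end{theorem}

For $n=3$ these are the two main theorems of Bhasin, Karmakar, Podder and Roy \cite{BKPR}. Theorem~\ref{thm:ergodic} is a routine consequence of Theorem~\ref{thm:draw}, whose proof runs as follows. We construct two random edges that run from a distant row of the board back to the starting row. As long as the corridor between them is not too narrow, a draw inside it can only come from a draw further along it. By symmetry and Harris' inequality, the corridor covers a prescribed interval of the starting row with probability at least $1/4$. We then block the corridor at the first place where it is narrow, which costs only a constant factor in probability. Thus arbitrarily long intervals are free of draws with probability bounded away from $0$, and a zero--one law finishes the proof.

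\subsection{Brief discussion of the literature}\label{subsec:literature}
Holroyd, Marcovici and Martin \cite{HMM} introduced percolation games, related them to PCAs, and proved both theorems for $n=2$ by means of a weight function. In \cite{BKPR}, a much more elaborate weight function is built for $n=3$, through a sequence of adjustments and polynomial estimates in $p$ and $q$. The shortest earlier proof that we know of is due to Casse, Marcovici and Poutrel \cite{CMP}, who develop the method of decorrelated islands of \cite{Casse}. They treat $n=2$ and $n=3$ separately, and state their theorem for $p,q\leqslant 1/2$. For $n=3$ they follow the four outermost cells of an island and compute the drift of its boundary over one or two time steps. They record the case $n\geqslant4$ as open. The proof below involves no weight function, no drift computation and no analysis of local patterns.

Our plan of attack comes from Gray's proof \cite{Gray82} of ergodicity for attractive nearest-neighbour spin systems on $\Z$ with positive rates; see also \cite{Gray87} for discrete time. The ideas of following left and right edges between two extreme phases, of applying a correlation inequality to them, and of exploiting the noise where they collide should be credited to him. What we add is a rule (Definition~\ref{defn:zones}) that produces such edges for the game whatever the value of $n$, and a short way of concluding that also allows $p=0$ or $q=0$. No result of the papers named so far is used. We rely only on Harris' inequality \cite{Harris} and on the ergodicity of i.i.d.\ fields under translation.

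\subsection{Organization of the paper}
In \S\ref{sec:objects} we place all the games on one board and deduce Theorem~\ref{thm:ergodic} from Theorem~\ref{thm:draw}. Three deterministic lemmas about edges are proved in \S\ref{sec:lemmas}, and Theorem~\ref{thm:draw} is proved in \S\ref{sec:proof}.

\section{The objects studied in this paper}\label{sec:objects}

\subsection{The percolation games}\label{subsec:game}
Put $\rho=(n-1)/2$. For $s=0,1,2,\dots$, \emph{row} $s$ consists of the sites $(x,s)$ with $x\in\Z+s\rho$. The \emph{options} of $(x,s)$ are the $n$ sites $(y,s+1)$ with $|y-x|\leqslant\rho$. We write just $x$ for a site when its row is clear. A reader interested only in $n=3$ may take $\rho=1$, so that every row is a copy of $\Z$.

Each version of the game, started from $z$, is played on a copy of this board. The embedding is $(x,s)\mapsto z+s\mathbf{u}+x\mathbf{v}$, where $(\mathbf{u},\mathbf{v})$ equals $((1,1),(1,-1))$ for V1, $((\rho,1),(1,0))$ for V2 and $((0,1),(1,-1))$ for V3.

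Let Alice be the \emph{mover} at the sites of even rows, and Bob at the sites of odd rows. Call a trap or a target an \emph{A-site} if Alice wins when the token is moved onto it, and a \emph{B-site} otherwise. Thus the A-sites are the traps of even rows and the targets of odd rows. A site is \emph{won} by a player if that player can force a win when the token stands there; in particular, A-sites are won by Alice and B-sites by Bob. A site won by neither player is \emph{drawn}. We need three elementary facts.
\begin{enumerate}[(G1)]
\item An open site is won by its mover if and only if some option is won by her, and by her opponent if and only if all options are won by the opponent. Hence a drawn site is open, has a drawn option, and has no option won by its mover.
\item The outcomes in row $s$ depend only on the labels in rows $\geqslant s$. Order the labels by B $<$ open $<$ A. Raising labels can only enlarge the set of sites won by Alice and shrink the set of sites won by Bob, because a winning strategy remains winning when labels change in its owner's favour.
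\item Say that a site is \emph{settled before row $t$} if one of the players can force a win from it without the token reaching row $t$. This depends only on the labels in rows $<t$. Every site that is not drawn is settled before some row, by K\"onig's lemma applied to the tree of plays that follow a winning strategy.
\end{enumerate}
An event is \emph{increasing} if it is preserved by raising labels. \emph{Harris' inequality} \cite{Harris} states that, for countably many independent labels, not necessarily identically distributed, any two increasing events $U$ and $V$ satisfy $\Prob(U\cap V)\geqslant\Prob(U)\Prob(V)$.

\subsection{The PCA and its relation to the games}\label{subsec:PCA}
One step of $F_{p,q}$ can be carried out by giving each cell a fresh random label. A trap becomes $0$ and a target becomes $1$. An open cell becomes $0$ if one of its $n$ inputs is $1$, and becomes $1$ if all its inputs are $0$. The following implication is standard (compare \cite{HMM,BKPR}), and we include its proof for completeness.

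\begin{prop}\label{prop:ergodic}
If the site $(0,0)$ is almost surely not drawn, then $F_{p,q}$ is ergodic.
\end{prop}

\begin{proof}
Identify row $s$ with $\Z$ through $(x,s)\mapsto x+s\rho$, so that the options of $j$ are $j,\dots,j+n-1$. Almost surely no site is drawn. Let the \emph{value} of a site be $0$ if it is won by its mover and $1$ otherwise. The values in each row have the same law $\mu$. By (G1), those of row $0$ arise from those of row $1$ by one step of $F_{p,q}$, so $\mu$ is stationary.

Now write on row $t$ a configuration with an arbitrary law $\nu$, independent of the labels, and use the labels to update it successively into rows $t-1,\dots,0$. The result in row $0$ has law $F_{p,q}^t\nu$. By backward induction on the row, each site settled before row $t$ receives its value, whatever was written on row $t$. By (G3), the probability that all sites of a given finite subset of row $0$ are settled before row $t$ tends to $1$. Hence $F_{p,q}^t\nu\to\mu$ weakly. Taking $\nu$ stationary gives uniqueness.
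\end{proof}

The same proof applies to the envelope PCA of \cite{BKPR}, which has a third symbol $?$, given to an open cell when neither of the two rules above applies. So the envelope is ergodic too, and its stationary measure $\mu$ does not charge $?$.

\section{Three lemmas ahead of the proof of Theorem~\ref{thm:draw}}\label{sec:lemmas}

Suppose that the drawn sites of a distant row $t$ were shared out between the players. The next definition keeps track of who would then prevail at the drawn sites of earlier rows. It is convenient to apply it to all sites, drawn or not.

\begin{defn}\label{defn:zones}
Fix a non-random partition of row $t$ into \emph{Alice's zone} and \emph{Bob's zone}. Partition the rows $t-1,\dots,0$ in turn as follows. A site belongs to the zone of its mover if
\begin{enumerate}[(Z1)]
\item all its options lie in her zone, or
\item some option lies in her zone and is not won by her opponent.
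\end{enumerate}
Otherwise it belongs to the zone of her opponent.
\end{defn}

\begin{lemma}\label{lem:zones}
\textup{(a)} The zones in row $s$ depend only on the labels in rows $>s$, and raising labels can only enlarge Alice's zone.

\textup{(b)} A drawn site in a row $s<t$ has a drawn option in the zone of the same player.
\end{lemma}

\begin{proof}
(a) Conditions (Z1) and (Z2) involve only the zones and the outcomes in the next row. They can only become easier to satisfy when the mover's zone in that row grows and her opponent wins fewer sites. Now use (G2) and backward induction on $s$.

(b) Let $x$ be drawn. By (G1) it has a drawn option $y$. If (Z1) holds, then $x$ and $y$ both lie in the mover's zone. If (Z2) holds, then $x$ lies in the mover's zone, and the option named in (Z2) is drawn, since no option of $x$ is won by the mover. If neither holds, then $x$ lies in the opponent's zone, and so does $y$, for otherwise $y$ would satisfy (Z2).
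\end{proof}

We say that a row is \emph{cut} at a point $e$, lying midway between two consecutive sites, if its two zones are $\{x<e\}$ and $\{x>e\}$ in some order.

\begin{lemma}\label{lem:edge}
If row $t$ is cut at $e_t$, then every row $s<t$ is cut at some $e_s$, with the same player on the right, and $|e_s-e_{s+1}|\leqslant\rho$.
\end{lemma}

\begin{proof}
Let row $s+1$ be cut at $e$. By symmetry we may suppose that the mover of row $s$ owns the right side. The points $e\pm\rho$ lie midway between sites of row $s$. A site $x>e+\rho$ satisfies (Z1), and a site $x<e-\rho$ satisfies neither (Z1) nor (Z2). For $e-\rho<x<e+\rho$, condition (Z1) fails, and the options of $x$ in the mover's zone are the sites of $(e,x+\rho]$. This set grows with $x$, so once (Z2) holds it continues to hold. Hence row $s$ is cut at a point of $[e-\rho,e+\rho]$, with the mover on the right.
\end{proof}

We call $(e_s)_{0\leqslant s\leqslant t}$ an \emph{edge}. From now on $t\geqslant2$ is even, $K\in\Z+\frac12$ satisfies $K\geqslant4\rho$, and we consider two edges built from the same labels:
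\begin{itemize}
\item the edge $(a_s)$ with $a_t=-K$ and Alice on the right,
\item the edge $(b_s)$ with $b_t=K$ and Alice on the left.
\end{itemize}
The \emph{corridor} in row $s$ is the set $I_s$ of sites $x$ with $a_s<x<b_s$, and its \emph{width} is $w_s=b_s-a_s$, which may be negative. By Lemma~\ref{lem:zones}(a), raising labels can only decrease $a_s$ and increase $b_s$. By Lemma~\ref{lem:edge},
\begin{equation}\label{eq:lip}
|w_s-w_{s+1}|\leqslant2\rho .
\end{equation}

\begin{lemma}\label{lem:corridor}
If $s<t$ and $w_{s+1}\geqslant2\rho$, then every drawn site of $I_s$ has a drawn option in $I_{s+1}$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:zones}(b), applied once for each edge, gives drawn options $y>a_{s+1}$ and $y'<b_{s+1}$. If neither lies in $I_{s+1}$, then $y>b_{s+1}$ and $y'<a_{s+1}$, so $y-y'>2\rho$. This is impossible for two options of one site.
\end{proof}

\section{The method of edges and the proof of Theorem~\ref{thm:draw}}\label{sec:proof}

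Put $\delta=\max\{p,q\}>0$ and $c=\delta^{6\rho}$. Let $N_K$ be the event that no site $x$ of row $0$ with $|x|<K$ is drawn. We shall prove that $\Prob(N_K)\geqslant c/4$ for every $K$.

\subsection{The first step: choosing a player}
Let $X=e_0-e_t$ be the displacement of an edge with Alice on the right. By translation invariance, its law does not depend on $e_t$. By reflection invariance, the displacement of an edge with Bob on the right has the law of $-X$. One of $X$ and $-X$ is non-positive with probability at least $1/2$. Nothing in \S\ref{sec:lemmas} or below depends on who moves first, so after exchanging the names of the players if necessary, we may assume that $\Prob(X\leqslant0)\geqslant1/2$.

Now $a_0+K$ has the law of $X$, and $b_0-K$ has the law of $-X$. So the increasing events $\{a_0\leqslant-K\}$ and $\{b_0\geqslant K\}$ each have probability at least $1/2$. By Harris' inequality, the increasing event
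\[
H=\{a_0\leqslant-K,\ b_0\geqslant K\}\qquad\text{satisfies}\qquad\Prob(H)\geqslant1/4 .
\]

\subsection{The second step: blocking the far end of the corridor}
The probability of being an A-site is $p$ in rows of one parity and $q$ in rows of the other. Fix a parity for which it is $\delta$, and call the rows of that parity \emph{good}. Exactly one of the rows $t$ and $t+1$ is good. Let $E$ be the event that all sites $x$ of that row with $|x|\leqslant K+\rho$ are A-sites. On $E$, no site of $I_t$ is drawn, by (G1). The event $E$ is increasing, so
\begin{equation}\label{eq:E}
\Prob(H\cap E)\geqslant\tfrac14\Prob(E),\qquad\text{and also}\qquad\Prob(E)\geqslant\delta^{2K+n}.
\end{equation}

\subsection{The third step: blocking the first narrow row}
Call a row $s<t$ \emph{narrow} if it is good and $w_s<6\rho$. Let $\sigma$ be the least narrow row, with $\sigma=t$ if there is none.

Suppose that $H$ occurs. Then $w_0\geqslant8\rho$ and $w_1\geqslant6\rho$, so $\sigma\geqslant2$. Every row $u\leqslant\sigma$ is therefore within distance $2$ of a good row $s<\sigma$. As $w_s\geqslant6\rho$, \eqref{eq:lip} gives $w_u\geqslant2\rho$. By repeated use of Lemma~\ref{lem:corridor}, a drawn site in $I_0$ yields a drawn site in $I_\sigma$. Since $I_0$ contains all sites of row $0$ with $|x|<K$, we conclude that
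\begin{equation}\label{eq:block}
\text{if $H$ occurs and $I_\sigma$ has no drawn site, then $N_K$ occurs.}
\end{equation}

Write $H_s=H\cap E\cap\{\sigma=s\}$. For $s<t$, let $C_s$ be the event that all sites of $I_s$ are A-sites. We claim that
\begin{equation}\label{eq:key}
\Prob(H_s\cap C_s)\geqslant c\,\Prob(H_s).
\end{equation}
To see this, condition on the labels in all rows $>s$. They determine whether $E$ occurs and, by Lemma~\ref{lem:zones}(a), they determine $a_s$ and $b_s$. We may suppose that $E$ occurs and that row $s$ is narrow, since otherwise $H_s$ fails. Then $I_s$ is a fixed set of fewer than $6\rho$ sites in a good row, so $C_s$ is an increasing event of conditional probability at least $c$. Moreover, $H_s$ reduces to
\[
H\cap\{w_u\geqslant6\rho\text{ for every good row }u<s\},
\]
which is also increasing. Harris' inequality for the labels in rows $\leqslant s$ gives \eqref{eq:key} conditionally, and averaging proves the claim.

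The events $H_s\cap C_s$ for $s<t$, together with $H_t$, are disjoint. By \eqref{eq:block}, each of them is contained in $N_K\cap E$. Summing \eqref{eq:key} and using \eqref{eq:E}, we obtain
\begin{equation}\label{eq:main}
\Prob(N_K\cap E)\geqslant c\sum_{s=0}^{t}\Prob(H_s)=c\,\Prob(H\cap E)\geqslant\frac c4\,\Prob(E).
\end{equation}

\subsection{The final step and the conclusion}
Let $N_{K,t}\subset N_K$ be the event that all sites of row $0$ with $|x|<K$ are settled before row $t$. By (G3), it is independent of $E$, and it increases to $N_K$ as $t\to\infty$. From \eqref{eq:main} and \eqref{eq:E},
\[
\frac c4\leqslant\Prob(N_K\mid E)\leqslant\Prob(N_{K,t})+\delta^{-2K-n}\,\Prob(N_K\setminus N_{K,t}).
\]
The two ends of this inequality do not depend on which player was chosen in the first step. Letting $t\to\infty$ with $K$ fixed gives $\Prob(N_K)\geqslant c/4$.

Finally, let $K\to\infty$. The event that row $0$ contains no drawn site has probability at least $c/4>0$. This event is invariant under horizontal translations, and the columns of labels $\{(x,s):j\leqslant x<j+1\}$, $j\in\Z$, are i.i.d. Its probability is therefore $1$. This proves Theorem~\ref{thm:draw}, and Theorem~\ref{thm:ergodic} follows by Proposition~\ref{prop:ergodic}. \qed

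\end{document}
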